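\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Loss}{\mathrm{Loss}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\vol}{vol}

\title{Tight Memory Bounds for Online Principal Component Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{titlepage}
\maketitle

\begin{abstract}
We consider online PCA, where the rows $a_t$ of an $n\times d$ matrix $A$ arrive one at a time, each of norm at most $1$, and a learner must commit to a rank $k$ projection $P_t$ before it sees $a_t$. The optimal regret is $\Theta(\sqrt{kn})$, but the known algorithms with guarantees on arbitrary sequences store a $d\times d$ matrix or all of $A$. We determine, up to a logarithmic factor, how much memory the problem needs.

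We show that a variant of Frequent Directions with $\lceil k+k/\eps\rceil$ rows satisfies, against every adaptive adversary,
\[
\E\sum_{t=1}^n\|a_t-P_ta_t\|^2\;\le\;(1+3\eps)\,\E\|A-A_k\|_F^2+2k/\eps .
\]
No randomized learner can do with much less memory. For $d\ge 96k$ and every regret level $10\sqrt{kn}\le R\le n/10$,
\[
\Theta\big(d\cdot\min\{d,\;kn/R\}\big)
\]
words of $O(\log (dn))$ bits are sufficient, and that many bits are necessary.

We also show that this trade-off disappears when the sequence is fixed in advance. There, Oja's algorithm with a random complex step size has regret $O(\sqrt{kn\log(ed/k)})$ and uses $O(dk)$ words, while $\Omega(dk)$ bits are necessary.
\end{abstract}
\end{titlepage}

\section{Introduction}

In online learning, data arrives one item at a time, and the learner must act before each item is revealed. Nothing is assumed about where the data comes from. The learner is judged by its \emph{regret}, the amount by which its total loss exceeds that of the best fixed action in hindsight. For most classical problems the optimal regret is known. Much less is known about how much of the past a learner must remember to achieve it.

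This question is pressing when the actions are subspaces. A $k$-dimensional subspace of $\R^d$ is described by $dk$ numbers. The algorithms that provably learn one online keep $d^2$ numbers, which is out of reach in the high dimensions where PCA is most useful. Garber~\cite{Gar19} pointed out that quadratic memory is common to all known regret bounds for adversarial online PCA, and asked whether gradient methods with linear memory can have low regret.

In this paper we settle the memory needed for online PCA, up to a logarithmic factor. Our starting point is the analysis of Frequent Directions by Ghashami and Phillips~\cite{GP14}. They showed that the mass which this sketch discards can be charged to the error of the best rank $k$ approximation. We observe that the standard optimal algorithm for online PCA is built from the same shrinking operation, with a different rule for how much to shrink. The two rules can run on one matrix without interfering, and the charging argument then turns a bound on the rank into a bound on the regret. We go on to prove that the resulting trade-off is optimal.

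\subsection{Problem Statement and Related Work}

The game lasts $n$ rounds. In round $t$ the learner chooses, possibly at random, an orthogonal projection $P_t$ on $\R^d$ of rank at most $k<d$. It then receives $a_t\in\R^d$ with $\|a_t\|\le1$. Let $A$ be the matrix with rows $a_t^T$, and let $A_k$ be its best rank $k$ approximation. The best fixed projection has loss $\|A-A_k\|_F^2$, so we define
\[
\Loss=\sum_{t=1}^n\|a_t-P_ta_t\|^2,\qquad \text{regret}=\E\big[\Loss-\|A-A_k\|_F^2\big].
\]
Enlarging $P_t$ to rank exactly $k$ can only decrease the loss.

\paragraph{Adversaries and memory.}
An \emph{adaptive} adversary may choose $a_t$ after seeing $P_1,\dots,P_{t-1}$, as happens whenever the learner's output influences later data. An \emph{oblivious} adversary fixes $A$ before the game starts. A learner \emph{uses $S$ bits} if all that it carries from one round to the next is a string of $S$ bits. It knows $n,d,k$ and $t$, it has fresh random coins, and its computation within a round is not restricted. A \emph{word} is $O(\log(dn))$ bits.

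\paragraph{Regret bounds.}
Warmuth and Kuzmin~\cite{WK08} solved the game with a capped matrix exponentiated gradient algorithm. Nie, Kot{\l}owski and Warmuth~\cite{NKW16} showed that its regret is $O(\sqrt{kn})$, and that this is optimal for $k\le d/2$. A long line of work, prompted in part by a question of Hazan, Kale and Warmuth~\cite{HKW10}, reduced the time per round for $k=1$~\cite{GHM15,AL17,CDST19}. These algorithms still keep $\sum_{s<t}a_sa_s^T$, either explicitly or as a list of rows.

\paragraph{Algorithms with small memory.}
Oja's algorithm~\cite{Oja82} stores $dk$ numbers and is well understood for independent samples. For $k=1$, regret bounds are known for a perturbed spiked covariance model~\cite{Gar19} and for inputs with common eigenvectors~\cite{Gar23}. A recent preprint reports that its regret can be linear, even on oblivious rank one inputs~\cite{Lin26}. Arora, Cotter and Srebro~\cite{ACS13} proposed capping the rank of the iterates of a matrix gradient method, but the cap forfeits the convergence rate of the uncapped method. We know of no earlier algorithm that has sublinear regret on arbitrary sequences and stores $o(d\min\{d,n\})$ numbers, and of no earlier memory-regret lower bound for this game.

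\paragraph{Streaming algorithms.}
Frequent Directions is due to Liberty~\cite{Lib13} and generalizes the counters of Misra and Gries~\cite{MG82}. With $O(k/\eps)$ rows it finds a subspace of error $(1+\eps)\|A-A_k\|_F^2$~\cite{GP14}, and Woodruff~\cite{Woo14} proved that this task needs $\Omega(dk/\eps)$ bits. The subspace is produced after all rows have been seen, so neither result applies to our game. In fact Section~\ref{sec:obl} shows that Woodruff's bound has no analogue for oblivious online play. Price and Xun~\cite{PX24} analyzed the final iterate of Oja's algorithm on arbitrary streams with a large spectral gap. The problem called online PCA in~\cite{BGKL15} is also different, since there the algorithm sees $a_t$ before embedding it and uses more than $k$ dimensions.

\paragraph{Memory in online learning.}
Frequent Directions has been used to store preconditioners for online learners~\cite{LACL16}. For prediction with expert advice, the trade-off between memory and regret was worked out in~\cite{SWXZ22,PZ23,PR23}, and Peng and Rubinstein~\cite{PR23} found that it depends on whether the adversary is adaptive. Those algorithms do not help here, because a net of subspaces has exponentially many experts. Appendix~\ref{app:table} collects the bounds for online PCA.

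\subsection{Our Results}

\paragraph{Relative loss from a sketch.}
We give a learner that stores an $\ell\times d$ matrix. For $\ell=\min\{d,\lceil k+k/\eps\rceil\}$ and $0<\eps\le1$, it satisfies
\[
\E\,\Loss\le(1+3\eps)\,\E\|A-A_k\|_F^2+2k/\eps
\]
against every adaptive adversary (Theorem~\ref{thm:upper}). So if $L\ge k$ is a known bound on $\|A-A_k\|_F^2$, such as $L=n$, the regret is at most $5\sqrt{kL}$ with $O(\sqrt{kL})$ rows.

\paragraph{No smaller memory for adaptive sequences.}
For $d\ge96k$ and $10\sqrt{kn}\le R\le n/10$, every randomized learner with regret $R$ against adaptive adversaries needs
\[
\Omega\big(d\cdot\min\{d,\,kn/R\}\big)
\]
bits, and our learner achieves regret $R$ with that many words (Theorem~\ref{thm:tradeoff}). In particular $O(dk)$ bits force linear regret once $d/k$ is large enough, and optimal regret requires quadratic memory once $n\ge d^2/k$.

\paragraph{Less memory for oblivious sequences.}
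Adaptivity is the only reason for this trade-off. Against an oblivious adversary, $O(dk)$ words give regret $O(\sqrt{kn\log(ed/k)})$, and $\Omega(dk)$ bits are needed for regret $n/2$ (Theorem~\ref{thm:obl}). This algorithm relies on a different tool, the multivariate Golden--Thompson inequality of Sutter, Berta and Tomamichel~\cite{SBT17}. So the answer to Garber's question is no for adaptive adversaries, whatever the method, and yes for oblivious ones, with a variant of Oja's algorithm.

We leave two logarithmic gaps open: the one between bits and words, and the factor $\sqrt{\log(ed/k)}$ in the oblivious regret.

\subsection{Matrix Notation}

For symmetric matrices we write $\ip XY=\tr(XY)$, and $X\preceq Y$ when $Y-X$ is positive semidefinite. The eigenvalues of $X$ are $\lambda_1(X)\ge\lambda_2(X)\ge\cdots$, with $\lambda_{d+1}(X)=0$. The matrix $X_+$ is $X$ with its negative eigenvalues replaced by zero, and $\|X\|_*$ is the nuclear norm. We write $\Pi_V$ for the orthogonal projection onto a subspace $V$, and $Y^*$ for the conjugate transpose of $Y$.

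Throughout, $P_\star$ is a rank $k$ projection onto the top $k$ right singular vectors of $A$, so
\[
\sum_t\|a_t-P_\star a_t\|^2=\|A-A_k\|_F^2 .
\]
It appears only in the analysis. We use several times that for $\eta>0$ and $0\le s\le1$,
\begin{equation}\label{eq:scalar}
1-e^{-\eta s}\ge(1-e^{-\eta})s,\qquad \frac{\eta}{1-e^{-\eta}}\le1+\eta .
\end{equation}

\section{Review of Related Algorithms}

We recall the two algorithms that we will combine. The facts in this section are known in essence. We prove them in the form that we need.

\subsection{Relative Error Frequent Directions}

Frequent Directions stores an $\ell\times d$ matrix $B$, and we describe it through $H=B^TB$, starting from $H=0$. Fix $k\le\ell\le d$ and a scale $\eta>0$. Each row is processed in two steps.
\begin{itemize}
\item \emph{Insert:} set $H\leftarrow H+\eta a_ta_t^T$. Now $\rank(H)\le\ell+1$.
\item \emph{Reduce:} set $\delta_t=\lambda_{\ell+1}(H)$ and $H\leftarrow(H-\delta_tI)_+$. Now $\rank(H)\le\ell$.
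\end{itemize}
If $\delta_t>0$, then Reduce subtracts $\delta_t\Pi$, where $\Pi$ is a projection of rank $\ell+1$. Let $\Delta=\sum_t\delta_t$.

The next lemma is the key step of Ghashami and Phillips~\cite{GP14}, and it extends a bound of Berinde, Cormode, Indyk and Strauss~\cite{BCIS09} for counters. What matters for us is that it survives when another process also removes mass from the sketch.

\begin{lemma}[after \cite{GP14}]\label{lem:tail}
Suppose that between rows, $H$ may be replaced by any $H'$ with $0\preceq H'\preceq H$. Then
\[
\Delta\le\frac{\eta\,\|A-A_k\|_F^2}{\ell+1-k}.
\]
\end{lemma}
\begin{proof}
The tail mass $\ip{I-P_\star}{H}$ starts at $0$ and is never negative. The Insert steps add $\eta\|A-A_k\|_F^2$ to it in total, and the replacements do not increase it. Each Reduce step with $\delta_t>0$ lowers it by $\delta_t(\ell+1-\ip{P_\star}{\Pi})\ge(\ell+1-k)\delta_t$.
\end{proof}

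\subsection{Matrix Exponentiated Gradient}

The algorithm of Warmuth and Kuzmin~\cite{WK08} maintains the \emph{mean} of its next projection, and then samples. Any matrix that meets the obvious constraints can serve as this mean.

\begin{lemma}\label{lem:sample}
If $0\preceq W\preceq I$ and $\tr W\le k$, then one can sample a projection $P$ of rank at most $k$ with $\E P=W$.
\end{lemma}
\begin{proof}
Use systematic sampling. Lay out consecutive half-open intervals in $[0,k)$ whose lengths are the eigenvalues $w_j$ of $W$. Draw $u$ uniformly from $[0,1)$, and select $j$ if its interval contains one of $u,u+1,\dots,u+k-1$. At most $k$ indices are selected, and $j$ is selected with probability $w_j$. Project onto the selected eigenvectors.
\end{proof}

Write the mean as $W=I-e^{-H}$ with $H\succeq0$. Then the expected loss on a row $a$ is $a^Te^{-H}a$. In these coordinates the exponentiated gradient update is exactly the Insert step. Its effect is controlled by the following standard inequality.

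\begin{lemma}\label{lem:GT}
If $H$ is symmetric and $\|a\|\le1$, then
$\tr e^{-H-\eta aa^T}\le\tr e^{-H}-(1-e^{-\eta})\,a^Te^{-H}a$.
\end{lemma}
\begin{proof}
By the Golden--Thompson inequality, the left side is at most $\ip{e^{-H}}{e^{-\eta aa^T}}$. By \eqref{eq:scalar}, we have $e^{-\eta aa^T}\preceq I-(1-e^{-\eta})aa^T$.
\end{proof}

After the update, Warmuth and Kuzmin restore the trace constraint by rescaling and capping eigenvalues. In terms of $H$, this is the map $H\leftarrow(H-\mu I)_+$ for a suitable $\mu$. So their algorithm shrinks until the \emph{trace} of $W$ is small enough, while Frequent Directions shrinks until the \emph{rank} is small enough.

\section{New Relative Loss Bounds for Online PCA}\label{sec:upper}

We now apply both rules to one matrix. For $H\succeq0$ let
\[
g_H(s)=\tr\big(I-e^{-(H-sI)_+}\big).
\]
This function is continuous and non-increasing, and it vanishes for large $s$.

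\begin{algorithm}[ht]
\caption{\label{alg:fd}Online Frequent Directions, with parameters $k\le\ell\le d$ and $0<\eta\le1$}
\begin{algorithmic}
\STATE Set $H=0$, stored as $B^TB$ for an $\ell\times d$ matrix $B$.
\FOR{$t=1,\dots,n$}
\STATE \emph{Balance:} let $\mu_t$ be the least $\mu\ge0$ with $g_H(\mu)\le k$, and set $H\leftarrow(H-\mu_tI)_+$.
\STATE \emph{Play:} sample $P_t$ with mean $I-e^{-H}$ by Lemma~\ref{lem:sample}.
\STATE \emph{Insert:} receive $a_t$ and set $H\leftarrow H+\eta a_ta_t^T$.
\STATE \emph{Reduce:} set $\delta_t=\lambda_{\ell+1}(H)$ and $H\leftarrow(H-\delta_tI)_+$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

The matrices $H$ and $I-e^{-H}$ have the same range. So every step can be carried out on the SVD of a matrix with at most $\ell+1$ rows, in $O(d\ell^2)$ operations.

\paragraph{Analysis.}
The sequence of matrices $H$ is a deterministic function of $A$, so we first fix $A$. Let $c_t=a_t^Te^{-H}a_t$, where $H$ is the matrix used in the Play step of round $t$. Define
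\[
\Phi(H)=\tr\big(H+e^{-H}-I\big),\qquad
\Psi(H)=\Phi(H)-\ip{P_\star}{H}+k .
\]
Equivalently, $\Psi(H)=\ip{I-P_\star}{H}+\tr e^{-H}-(d-k)$. This is the relative entropy potential of~\cite{WK08} in our coordinates, and its first term is the tail mass of Lemma~\ref{lem:tail}.

\begin{lemma}\label{lem:range}
$\Psi(0)=k$, and $\Psi(H)\ge0$ for all $H\succeq0$.
\end{lemma}
\begin{proof}
The first claim is immediate. For the second, $\ip{I-P_\star}H\ge\sum_{j>k}\lambda_j(H)$, so
\[
\Psi(H)\ge\sum_{j>k}\big(\lambda_j(H)+e^{-\lambda_j(H)}-1\big)\ge0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:round}
In round $t$ the potential $\Psi$ increases by at most
\[
\eta\|a_t-P_\star a_t\|^2-(1-e^{-\eta})c_t+k\delta_t .
\]
\end{lemma}
\begin{proof}
Both shrinking steps have the form $H'=(H-\mu I)_+$. For such a step $0\preceq H-H'\preceq\mu I$, so $\ip{P_\star}{H-H'}\le k\mu$. Differentiating one eigenvalue at a time gives $\frac{d}{ds}\Phi((H-sI)_+)=-g_H(s)$. Therefore
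\begin{equation}\label{eq:shrink}
\Psi(H')-\Psi(H)\le\int_0^\mu\big(k-g_H(s)\big)\,ds .
\end{equation}
In the Balance step, $g_H(s)>k$ for all $0\le s<\mu_t$, so $\Psi$ does not increase. In the Reduce step we use only $g_H\ge0$, so $\Psi$ increases by at most $k\delta_t$. In the Insert step the tail mass grows by $\eta\|a_t-P_\star a_t\|^2$, and by Lemma~\ref{lem:GT} the term $\tr e^{-H}$ falls by at least $(1-e^{-\eta})c_t$.
\end{proof}

So the whole cost of limiting the rank is $k\Delta$, and this is the quantity that Lemma~\ref{lem:tail} charges to the tail. Let $\kappa=k/(\ell+1-k)$ if $\ell<d$, and $\kappa=0$ if $\ell=d$.

\begin{lemma}\label{lem:total}
For every $A$, we have $\sum_tc_t\le(1+\eta)(1+\kappa)\|A-A_k\|_F^2+k(1+1/\eta)$.
\end{lemma}
\begin{proof}
The Balance step is a replacement of the kind allowed in Lemma~\ref{lem:tail}, and $\Delta=0$ if $\ell=d$. Hence
\begin{align*}
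(1-e^{-\eta})\sum_tc_t
&\le k+\eta\|A-A_k\|_F^2+k\Delta&&\text{by Lemmas \ref{lem:range} and \ref{lem:round}}\\
&\le k+\eta(1+\kappa)\|A-A_k\|_F^2&&\text{by Lemma \ref{lem:tail}.}
\end{align*}
Divide by $1-e^{-\eta}$ and apply \eqref{eq:scalar}.
\end{proof}

\paragraph{Finite precision.}
To compare with a lower bound in bits, we round the entries of $B$ to multiples of $\rho$ at the end of each round. This keeps $H\succeq0$ and $\rank(H)\le\ell$, and the next Balance step restores the trace constraint.

Let $\xi=1/(n(k+1))$. Rounding changes $H$ by at most $\rho\sqrt{d\ell}\,(2\|B\|_F+\rho\sqrt{d\ell})$ in nuclear norm. While $\|B\|_F^2\le n+1$, this is at most $\xi$ for a suitable $\rho=1/\mathrm{poly}(dn)$. By induction $\|B\|_F^2=\tr H\le t(\eta+\xi)\le n+1$ does hold throughout. So each entry of $B$ fits in one word.

The gradients of the tail mass and of $\Psi$ are $I-P_\star$ and $I-e^{-H}-P_\star$. Both have spectral norm at most $1$ when $H\succeq 0$, so each rounding changes either quantity by at most $\xi$. In the proof of Lemma~\ref{lem:total}, this adds at most $n\xi$ through $\Psi$ and at most $kn\xi$ through $k\Delta$. The total is at most $1$.

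We collect the results of this section.

\begin{theorem}\label{thm:upper}
Algorithm~\ref{alg:fd} stores an $\ell\times d$ matrix, takes $O(d\ell^2)$ operations per round, and against every adaptive adversary satisfies
\[
\E\,\Loss\le(1+\eta)(1+\kappa)\,\E\|A-A_k\|_F^2+k(1+1/\eta).
\]
With $O(d\ell\log(dn))$ bits, the same bound holds with last term $(k+1)(1+1/\eta)$. In particular, for $0<\eps\le1$, the choices $\eta=\eps$ and $\ell=\min\{d,\lceil k+k/\eps\rceil\}$ give
\[
\E\,\Loss\le(1+3\eps)\,\E\|A-A_k\|_F^2+2k/\eps .
\]
\end{theorem}
\begin{proof}
The coin used in the Play step of round $t$ is independent of $a_t$ and of the past. So $\E\|a_t-P_ta_t\|^2=\E c_t$. Lemma~\ref{lem:total} holds for every realized $A$, and we take expectations. For the last bound, $\kappa\le\eps$ and $(1+\eps)^2\le1+3\eps$.
\end{proof}

The proof allows the adversary to see the entire memory of the learner. The lower bound in the next section needs only an adversary that sees the projections.

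\section{No Smaller Memory for Adaptive Sequences}\label{sec:lower}

One might hope to save memory by keeping a few \emph{secret} random combinations of past rows in place of a full sketch. In this section we show that neither this nor any other strategy helps against an adaptive adversary.

The adversary hides all of its rows in an $m$-dimensional subspace, and it avoids every direction that the learner has recently played or seen. To gain anything, the learner must keep producing new directions in that subspace, and each one costs about $d$ bits. Charging memory for many independent vectors is an idea that we take from the orthogonal vector game of Marsden, Sharan, Sidford and Valiant~\cite{MSSV22}.

\paragraph{Hard construction.}
Fix an integer $m$ with $4k\le m\le d/24$. The adversary draws a uniformly random $m$-dimensional subspace $U\subset\R^d$ and keeps it for the whole game. It divides the rounds into epochs of length $\tau=\lfloor m/(4k)\rfloor\ge m/(8k)$, where the last epoch may be shorter. In the first round $t$ of each epoch it sets $F_t=\{0\}$. Within an epoch,
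\[
U_t=U\cap F_t^\perp,\qquad
a_t\text{ is a uniform unit vector in }U_t,\qquad
F_{t+1}=F_t+\range(P_t)+\spn(a_t).
\]
The row $a_t$ does not depend on $P_t$, so this is a legal adaptive adversary. Since $\dim F_t\le2k\tau\le m/2$, we have $\dim U_t\ge m/2$.

Let $Z_t=\ip{P_t}{\Pi_{U_t}}$. Averaging over $a_t$ bounds the learner's gain by
\begin{equation}\label{eq:gain}
\E\|P_ta_t\|^2=\E\frac{Z_t}{\dim U_t}\le\frac2m\,\E Z_t .
\end{equation}

\paragraph{Analysis.}
We first bound $Z_t$ for a learner that knows nothing about $U_t$.

\begin{lemma}\label{lem:mgf}
Let $d\ge24m$. Let $F$ be a subspace of dimension at most $m$, and let $P$ be a projection of rank at most $k$. If $V$ is a uniformly random subspace of $F^\perp$ of dimension $j\le m$, then
\[
\E\exp\Big(\frac d8\ip P{\Pi_V}\Big)\le2^{km/2}.
\]
\end{lemma}
\begin{proof}
Let $G$ have $j$ independent standard Gaussian columns in $F^\perp$, and write $G=\Gamma D$ with $D=(G^TG)^{1/2}$. Then $\Gamma$ is a uniformly random orthonormal frame in $F^\perp$, independent of $D$. So $\ip P{\Pi_V}$ is distributed as $\|P\Gamma\|_F^2$.

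By symmetry $\E D=\alpha I$ for a scalar $\alpha$. The smallest singular value of an $N\times j$ standard Gaussian matrix has mean at least $\sqrt N-\sqrt j$~\cite[Theorem II.13]{DS01}. Hence $\alpha\ge\sqrt{d-m}-\sqrt m$, which gives $\alpha^2\ge d/2$. Since $\E[G\mid\Gamma]=\alpha\Gamma$, Jensen's inequality yields
\[
\E\exp\big(\alpha^2\|P\Gamma\|_F^2/4\big)\le\E\exp\big(\|PG\|_F^2/4\big).
\]
Finally, $\|PG\|_F^2$ is a sum of at most $km$ independent squared standard Gaussians with weights in $[0,1]$. Each contributes a factor of at most $\sqrt2$.
\end{proof}

Now consider one epoch as a separate experiment. Fix the learner's coins, start it from a \emph{fixed} memory string, and let $U$ be uniform. Let $h_t$ be the list of pairs $(a_s,Z_s)$ from the earlier rounds of the epoch. It determines $P_t$ and $F_t$. For a subspace $F$, let $\mathcal O(F)$ be the group of orthogonal maps that fix every vector of $F$.

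\begin{lemma}\label{lem:inv}
In this experiment, the law of $U_t$ given $h_t$ is invariant under $\mathcal O(F_t)$. Hence, given $h_t$ and $\dim U_t$, it is a uniformly random subspace of $F_t^\perp$.
\end{lemma}
\begin{proof}
This holds in the first round. Assume it for round $t$, and condition on $h_t$. Let $K=\mathcal O(F_t+\range(P_t))$, a subgroup of $\mathcal O(F_t)$. Replacing $U_t$ by $gU_t$ for $g\in K$ does not change $Z_t$, and $a_t$ is uniform in $U_t$. So if $g$ is an independent Haar random element of $K$, then $(gU_t,ga_t,Z_t)$ has the same law as $(U_t,a_t,Z_t)$.

Condition on $U_t$, on $a_t$, and on the value $b=ga_t$. Then $g$ is uniform on a coset $K_bg_0$, where
\[
K_b=\mathcal O\big(F_t+\range(P_t)+\spn(b)\big)
\]
is the stabilizer of $b$ in $K$. So the conditional law of $gU_t$ is invariant under $K_b$. After averaging, the same is true when we condition only on $(b,Z_t)$.

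By the equality of laws, $U_t$ given $h_{t+1}$ is invariant under $\mathcal O(F_{t+1})$. Therefore so is $U_{t+1}=U_t\cap F_{t+1}^\perp$.
\end{proof}

In the real game the memory string depends on $U$, but it has few possible values.

\begin{lemma}\label{lem:epoch}
If the learner uses $S$ bits, then in any epoch of $\tau'\le\tau$ rounds,
\[
\E\sum_tZ_t\le\frac{6S+3km\tau'}{d}.
\]
In the first epoch the term $6S$ can be omitted.
\end{lemma}
\begin{proof}
For each string $\sigma\in\{0,1\}^S$, let $Z^\sigma$ be the value of $\sum_tZ_t$ when the epoch is run from $\sigma$. All of these runs use the actual $U$ and the fresh coins that both players have for this epoch. Lemmas~\ref{lem:mgf} and~\ref{lem:inv}, applied round by round, give $\E\exp(dZ^\sigma/8)\le2^{km\tau'/2}$ for each fixed $\sigma$.

The real sum is $Z^M$, where $M$ is the memory at the start of the epoch. So
\[
\exp\Big(\frac d8\,\E Z^M\Big)\le\E\exp\Big(\frac d8Z^M\Big)\le\sum_\sigma\E\exp\Big(\frac d8Z^\sigma\Big)\le2^{S+km\tau'/2}.
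\]
Take logarithms and use $8\ln2<6$. In the first epoch there is only one possible string.
\end{proof}

\begin{lemma}\label{lem:lower}
If $4k\le m\le d/24$ and $S\le dm/384$, then every learner that uses $S$ bits has regret at least $kn/(2m)$ against this adversary.
\end{lemma}
\begin{proof}
At most $n/\tau\le8kn/m$ epochs follow the first one. By \eqref{eq:gain} and Lemma~\ref{lem:epoch},
\[
\E\sum_{t=1}^n\|P_ta_t\|^2\le\frac2m\Big(\frac{8kn}m\cdot\frac{6S}d+\frac{3kmn}d\Big)
=\frac{96Skn}{dm^2}+\frac{6kn}d\le\frac{kn}{4m}+\frac{kn}{4m}.
\]
On the other hand, $A$ has unit rows and rank at most $m$, so $\|A_k\|_F^2\ge kn/m$. The regret equals $\E\big[\|A_k\|_F^2-\sum_t\|P_ta_t\|^2\big]$.
\end{proof}

Together with Section~\ref{sec:upper}, this gives the whole trade-off.

\begin{theorem}\label{thm:tradeoff}
Let $d\ge96k$ and $10\sqrt{kn}\le R\le n/10$. Let $S$ be the least number of bits with which a randomized learner can guarantee regret at most $R$ against all adaptive adversaries. Then
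\[
\Omega\big(d\min\{d,kn/R\}\big)\le S\le O\big(d\min\{d,kn/R\}\log(dn)\big).
\]
\end{theorem}
\begin{proof}
For the lower bound, take $m=\min\{\lfloor d/24\rfloor,\lceil kn/(2R)\rceil-1\}$. Then $m\ge4k$ and $kn/(2m)>R$, so Lemma~\ref{lem:lower} forces $S>dm/384$.

For the upper bound, use Theorem~\ref{thm:upper} with $\eta=\sqrt{k/n}$ and $\ell=\min\{d,\lceil k+4kn/R\rceil\}$. Then $\kappa\le R/(4n)$. Since $\|A-A_k\|_F^2\le n$, the regret is at most
\[
(\eta+2\kappa)n+(k+1)(1+1/\eta)\le5\sqrt{kn}+R/2\le R.\qedhere
\]
\end{proof}

\section{Less Memory for Oblivious Sequences}\label{sec:obl}

It remains to ask whether Section~\ref{sec:lower} really needs an adaptive adversary. We show that it does.

\paragraph{Algorithm.}
Oja's algorithm multiplies a $d\times k$ frame by a factor close to $e^{\eta a_ta_t^T/2}$ in each round. The growth of the frame measures the learner's gain, as used for $k=1$ in~\cite{Gar23,PX24}. The obstacle is that a product of matrix exponentials can be much smaller than the exponential of the sum. The following theorem removes this obstacle if we allow complex exponents. It was used for a similar purpose, in matrix concentration, by Garg, Lee, Song and Srivastava~\cite{GLSS18}.

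\begin{fact}[Sutter, Berta and Tomamichel {\cite[Corollary 3.3]{SBT17}}]\label{fact:sbt}
Let $\beta$ be the probability density $\beta(\theta)=\frac\pi2(\cosh(\pi\theta)+1)^{-1}$ on $\R$. For Hermitian matrices $X_1,\dots,X_n$ and every Schatten norm with $p\ge1$,
\[
\ln\Big\|\exp\Big(\sum_tX_t\Big)\Big\|_p\le\int\beta(\theta)\,\ln\Big\|\prod_t\exp\big((1+i\theta)X_t\big)\Big\|_p\,d\theta .
\]
\end{fact}

Letting $p\to\infty$ gives the same inequality for the spectral norm. Algorithm~\ref{alg:oja} draws one $\theta$ from $\beta$ and uses it in every round. Below, a standard complex Gaussian matrix has independent circularly symmetric entries of variance $1$. The small noise term is included only to permit rounding.

\begin{algorithm}[ht]
\caption{\label{alg:oja}Oja's algorithm with a complex step, with parameter $0<\eta\le1$}
\begin{algorithmic}
\STATE Draw $\theta$ from $\beta$. Set $z=\eta(1+i\theta)/2$ and $\gamma=(dn)^{-1/2}$.
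\STATE Draw a uniformly random $Q_0\in\C^{d\times k}$ with orthonormal columns.
\FOR{$t=1,\dots,n$}
\STATE Sample $P_t$ with mean $W_t=\mathrm{Re}(Q_{t-1}Q_{t-1}^*)$ by Lemma~\ref{lem:sample}.
\STATE Receive $a_t$, and let $E_t=\exp(z\,a_ta_t^T)$.
\STATE Set $Y_t=E_tQ_{t-1}+\gamma N_t$, where $N_t$ is a fresh standard complex Gaussian matrix.
\STATE Set $Q_t=Y_t(Y_t^*Y_t)^{-1/2}$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

The matrix $W_t$ is the average of a rank $k$ complex projection and its conjugate. So it is real and symmetric, with $0\preceq W_t\preceq I$, trace $k$, and rank at most $2k$. Also $E_t$ is a rank one update of the identity. A round therefore takes $O(dk^2)$ operations. Because $a_t$ is real, the expected loss in round $t$ given $Q_{t-1}$ is
\[
c_t=\|a_t\|^2-\|Q_{t-1}^*a_t\|^2 .
\]

\paragraph{Analysis.}
Fix $A$, and write $\vol(Y)=\ln\det(Y^*Y)$. We bound $\sum_t\E\vol(Y_t)$ from both sides.

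\begin{lemma}\label{lem:volup}
$\E\vol(Y_t)\le\eta\|a_t\|^2-(1-e^{-\eta})\,\E c_t+k/n$.
\end{lemma}
\begin{proof}
Condition on $\theta$ and $Q=Q_{t-1}$. We have $E_t^*E_t=\exp(\eta a_ta_t^T)$, whatever the value of $\theta$. So $\E\,Y_t^*Y_t=J+I/n$, where $J=Q^*\exp(\eta a_ta_t^T)Q\succeq I$. By concavity of $\ln\det$, we get $\E\vol(Y_t)\le\ln\det J+k/n$.

If $a_t=0$ we are done. Otherwise let $s=\|a_t\|^2$ and $p=\|Q^*a_t\|^2/s$, so that $c_t=s(1-p)$. Then, using \eqref{eq:scalar},
\[
\det J=1+(e^{\eta s}-1)p=e^{\eta s}\big(1-(1-e^{-\eta s})(1-p)\big)\le\exp\big(\eta s-(1-e^{-\eta})c_t\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:vollow}
$\sum_t\E\vol(Y_t)\ge\eta\|A_k\|_F^2-k(2+\ln(d/k))$.
\end{lemma}
\begin{proof}
Let $M_t=E_n\cdots E_{t+1}$, with $M_n=I$, and let $f_t(Y)=\vol(M_tY)$. Since $A$ is fixed, $M_t$ depends only on $\theta$. This is where we use that the adversary is oblivious. For $Q$ with orthonormal columns we have $0\le f_t(Q)\le\eta n$.

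\emph{The noise does no harm.} By the Cauchy--Binet formula, $\zeta\mapsto f_t(Y+\zeta N)$ is the logarithm of a sum of squared moduli of polynomials in $\zeta\in\C$. So it is subharmonic. The law of $N_t$ is invariant under multiplication by a unit complex number, and hence
\[
\E f_t(Y_t)\ge\E f_t(E_tQ_{t-1})=\E f_{t-1}(Q_{t-1}).
\]
Moreover $f_t(Y_t)=f_t(Q_t)+\vol(Y_t)$ and $f_n(Q_n)=0$. Summing over $t$ gives
\[
\sum_t\E\vol(Y_t)\ge\E\vol(M_0Q_0).
\]
Let $s_1,\dots,s_k$ be the top singular values of $M_0$, and let the columns of $V$ be the corresponding right singular vectors. From $M_0^*M_0\succeq V\,\mathrm{diag}(s_j^2)\,V^*$ we get
\begin{equation}\label{eq:split}
\vol(M_0Q_0)\ge2\ln(s_1\cdots s_k)+\ln|\det(V^*Q_0)|^2 .
\end{equation}

\emph{The first term.} For a Hermitian matrix $X$, let $X^{[k]}$ be its additive compound on the exterior power $\wedge^k\C^d$. It is Hermitian and linear in $X$, it satisfies $\exp(\zeta X^{[k]})=\wedge^k\exp(\zeta X)$, and its largest eigenvalue is $\lambda_1(X)+\dots+\lambda_k(X)$. Also $\wedge^kM_0$ has spectral norm $s_1\cdots s_k$. Applying Fact~\ref{fact:sbt} to the matrices $\frac\eta2(a_ta_t^T)^{[k]}$, in reverse order, gives
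\[
\E\ln(s_1\cdots s_k)\ge\frac\eta2\|A_k\|_F^2 .
\]

\emph{The second term.} Write $Q_0=G(G^*G)^{-1/2}$ for a standard complex Gaussian $G$ independent of $\theta$. Then $|\det(V^*Q_0)|^2=|\det(V^*G)|^2/\det(G^*G)$. By Gram--Schmidt, the numerator is a product of Gamma variables of shapes $1,\dots,k$, and the denominator is a product of Gamma variables of shapes $d-k+1,\dots,d$. Raising the shape from $q$ to $q+1$ raises the expected logarithm by $1/q$. So
\[
-\E\ln|\det(V^*Q_0)|^2=\sum_{j=1}^k\sum_{q=j}^{d-k+j-1}\frac1q\le\sum_{j=1}^k\Big(1+\ln\frac dj\Big)\le k\Big(2+\ln\frac dk\Big).
\]
Substituting both estimates into \eqref{eq:split} proves the lemma.
\end{proof}

\paragraph{Finite precision.}
We store $\theta$, and the $2dk$ real coordinates of $Y_t$, rounded to multiples of $\rho$. At the start of the next round we add independent uniform noise from $[-\rho/2,\rho/2]$ to each stored coordinate of $Y_t$, and then orthonormalize.

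Given $\theta$ and $Q_{t-1}$, compare the law of the matrix that we orthonormalize with the law of $Y_t$ in Algorithm~\ref{alg:oja}. Rounding $\theta$ moves the mean by at most $\rho$ in Frobenius norm. Rounding and then adding noise replaces each of $2dk$ Gaussian densities, of standard deviation $\gamma/\sqrt2$, by its averages over cells of width $\rho$. This changes each density by $O(\rho/\gamma)$ in $L_1$. So the two laws are within total variation distance $O(dk\rho/\gamma)$.

For a suitable $\rho=1/\mathrm{poly}(dn)$, the two executions can therefore be coupled to agree in all rounds with probability $1-1/(2n)$. With probability $1-1/(2n)$, all stored numbers also have absolute value $O(dn)$; otherwise we store zeros. Thus $O(dk)$ words suffice. Since $0\le\Loss\le n$, the expected loss changes by at most $1$.

\begin{theorem}\label{thm:obl}
Algorithm~\ref{alg:oja} can be run with $O(dk\log(dn))$ bits so that, for every fixed $A$,
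\[
\E\,\Loss\le(1+\eta)\|A-A_k\|_F^2+(1+1/\eta)\,k\big(3+\ln(d/k)\big)+1 .
\]
A suitable $\eta$ gives regret $O(\sqrt{kn\log(ed/k)})$. Conversely, if $d\ge24k$, then every learner that uses at most $dk/24$ bits has regret at least $5n/8$ on some fixed $A$.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:volup} and~\ref{lem:vollow} give
\[
(1-e^{-\eta})\sum_t\E c_t\le\eta\|A-A_k\|_F^2+k\big(3+\ln(d/k)\big).
\]
The first claim follows from \eqref{eq:scalar} and the preceding paragraph. For the second, take $\eta^2=k(3+\ln(d/k))/n$ if this is at most $1$. Otherwise the trivial bound $n$ on the regret suffices.

For the converse, draw a uniformly random $k$-dimensional subspace $U$, and let the rows be independent uniform unit vectors in $U$. Then $A=A_k$. Apply Lemma~\ref{lem:mgf} with $m=k$ and $F=\{0\}$, and sum over the $2^S$ memory strings as in Lemma~\ref{lem:epoch}. This gives $\E\ip{P_t}{\Pi_U}\le(6S+3k^2)/d$. So for $S\le dk/24$,
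\[
\E\|P_ta_t\|^2=\frac1k\,\E\ip{P_t}{\Pi_U}\le\frac14+\frac18
\]
in every round. By averaging, some fixed $A$ has regret at least $5n/8$.
\end{proof}

\appendix
\section{Table of Bounds}\label{app:table}

Upper bounds on memory count stored numbers, and lower bounds count bits. The notation $\tilde O$ hides logarithmic factors. The rows for Theorem~\ref{thm:tradeoff} assume $d\ge96k$ and $10\sqrt{kn}\le R\le n/10$, and the last row assumes $d\ge24k$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Source}&\textbf{Memory}&\textbf{Regret}&\textbf{Sequences}\\
\hline
\cite{WK08,NKW16}&$O(d^2)$&$O(\sqrt{kn})$&adaptive\\
\cite{AL17,CDST19}, $k=1$&$O(d\min\{d,n\})$&$\tilde O(\sqrt n)$&arbitrary\\
\cite{Gar19}, $k=1$&$O(d)$&sublinear&perturbed spiked model\\
\cite{Gar23}, $k=1$&$O(d)$&$\tilde O(\sqrt n)$&common eigenvectors\\
\hline\hline
Theorem~\ref{thm:upper}&$O(dk/\eps)$&$3\eps\,\E\|A-A_k\|_F^2+2k/\eps$&adaptive\\
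Theorem~\ref{thm:tradeoff}&$O(d\min\{d,kn/R\})$&$R$&adaptive\\
Theorem~\ref{thm:tradeoff}&$\Omega(d\min\{d,kn/R\})$&$R$&adaptive\\
Theorem~\ref{thm:obl}&$O(dk)$&$O(\sqrt{kn\log(ed/k)})$&oblivious\\
Theorem~\ref{thm:obl}&$\Omega(dk)$&$n/2$&oblivious\\
\hline
\end{tabular}
\end{center}

\end{document}
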